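# A short proof of Adamaszek's theorem on clique complexes of powers of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamaszek proved that the clique complex of a power of a cycle is homotopy equivalent to an odd sphere or to a wedge of even spheres, and determined which occurs. We give a one-page proof of the full result. Deleting the non-neighbours of one vertex leaves a cone, and the links of the deleted vertices are computed by a single recursion. The only topology used is the attachment of a cone along a null-homotopic map. An independent appendix shortens the proof of the universality theorem from the same paper.

## 1. Introduction

For a graph $G$, the power $G^r$ has the same vertices as $G$, with two distinct vertices adjacent when their distance in $G$ is at most $r$. The clique complex $\mathrm{Cl}(G)$ has the cliques of $G$ as its faces. Let $C_n$ be the cycle on $n$ vertices.

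**Theorem 1** (Adamaszek [1, Corollary 6.7]). *Let $n\ge3$ and $0\le r<n/2$. Then*

$$
\mathrm{Cl}(C_n^r)\simeq
\begin{cases}
\bigvee^{\,n-2r-1}S^{2l} & \text{if } \dfrac rn=\dfrac{l}{2l+1},\\[2ex]
S^{2l+1} & \text{if } \dfrac{l}{2l+1}<\dfrac rn<\dfrac{l+1}{2l+3},
\end{cases}
$$

*where $l\ge0$ is an integer. An empty wedge is a point.*

### Previous proofs

I know of two proofs.

1. Adamaszek [1] applies Barmak's star cluster theorem [5] twice. Each time, he identifies the resulting complex with the independence complex of a graph built by deleting vertices and adding edges. This gives a double-suspension recursion. Its base case, the circle, needs a separate discrete Morse argument for graphs of large girth.

2. Adamaszek, Adams, Frick, Peterson and Previte-Johnson [4] give the simplest earlier proof I know, which they describe as "simpler and more self-contained". They first compute the nerve complexes of evenly spaced arcs. This uses a classification of the intersections of maximal faces, two suspension decompositions, a sequence of dominated vertices, and the nerve theorem for the base case. A second theorem [4, Theorem 8.5] then shows that the clique complexes are homotopy equivalent to these nerve complexes.

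The later classification of Vietoris–Rips complexes of subsets of the circle by Adamaszek and Adams [3] takes Theorem 1 as an input.

### What is new

The contribution is the proof in Section 2. Both earlier proofs reduce a circular configuration to a smaller circular one, and much of their work goes into closing the circle up again. We cut the circle once and leave it open. The resulting links consist of two rows of vertices, and each reduction step only removes vertices and exchanges the rows.

The proof needs no star clusters, nerve theorem, discrete Morse theory, description of maximal faces, or comparison theorem. It also needs no separate treatment of the circle.

The tools are standard. Link–deletion arguments are used systematically in [2], and the first two sentences of the proof of Lemma 2 are the usual leaf reduction for independence complexes (see [2, 9]). For $n-2r=3$, the argument becomes the familiar way of deducing Kozlov's result [11] on independence complexes of odd cycles from the result for paths.

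## 2. Proof of Theorem 1

We write $\Sigma$ for unreduced suspension. The complex with no vertices is $S^{-1}$, so $\Sigma S^{-1}=S^0$.

Let $v$ be a vertex of a finite complex $Y$ with at least two vertices. Then $Y$ is obtained from the deletion $Y-v$ by attaching a cone along the link $\operatorname{lk}v$. Homotopic attaching maps give homotopy equivalent spaces [10, Proposition 0.18]. Therefore

$$
Y\simeq (Y-v)\vee\Sigma\operatorname{lk}v
\quad\text{if the inclusion }\operatorname{lk}v\hookrightarrow Y-v\text{ is null-homotopic.}
\tag{$*$}
$$

This includes the case of an empty link. In particular, $Y\simeq Y-v$ if the link is contractible, and $Y\simeq\Sigma\operatorname{lk}v$ if $Y-v$ is contractible.

Put $X=\mathrm{Cl}(C_n^r)$. Each vertex has $k=n-2r-1$ non-neighbours. Divide with remainder:

$$r=l(k+1)+t,\qquad 0\le t\le k.$$

Since $r-j(k+1)=(2j+1)r-jn$ for every $j$, the theorem says that

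$$X\simeq\textstyle\bigvee^k S^{2l}\ \text{ if }t=0,\qquad X\simeq S^{2l+1}\ \text{ if }t>0.$$

If $k=0$, then $t=0$ and $X$ is a simplex, as required. Assume from now on that $k\ge1$.

### Step 1. A recursion

For integers $a,b$, let $B(a,b)$ be the clique complex of the graph on $x_1,\dots,x_a,y_1,\dots,y_b$ whose only **non-edges** are

$$x_py_q\qquad\text{with}\qquad 0\le p-q\le k-1 .$$

A row of length at most $0$ is empty. Thus, for $b\le0\le a$, the complex $B(a,b)$ is a simplex with $a$ vertices.

**Lemma 2.** *If $a,b\ge1$, then $B(a,b)\simeq\Sigma B(b-1,a-k)$.*

*Proof.* The only non-neighbour of $x_1$ is $y_1$, so $B(a,b)-y_1$ is a cone with apex $x_1$. By $(*)$, we have $B(a,b)\simeq\Sigma\operatorname{lk}y_1$.

This link is the clique complex induced on $y_2,\dots,y_b$ and $x_{k+1},\dots,x_a$. Rename these vertices $x'_p=y_{p+1}$ and $y'_q=x_{q+k}$. Then $x'_py'_q$ is a non-edge exactly when $0\le(q+k)-(p+1)\le k-1$, that is, when $0\le p-q\le k-1$. So the link is $B(b-1,a-k)$. ∎

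### Step 2. Deleting $k$ vertices

Label the vertices of $C_n$ in cyclic order by $-r,\dots,r+k$. Two vertices $u<v$ are non-adjacent in $C_n^r$ exactly when

$$r+1\le v-u\le r+k.$$

For $0\le i\le k$, let $X_i$ be $X$ with the vertices $1,\dots,i$ deleted, so that $X_0=X$. The non-neighbours of $-r$ are $1,\dots,k$. Hence **$X_k$ is a cone** with apex $-r$.

For $1\le i\le k$, let $L_i$ be the link of $i$ in $X_{i-1}$. Its vertices form two cliques, $\{i+1,\dots,i+r\}$ and $\{i-r,\dots,0\}$, the second being empty if $i>r$. Name them

$$x_p=i+p\quad(1\le p\le r),\qquad y_q=i-r-1+q\quad(1\le q\le r+1-i).$$

Since $x_p-y_q=r+1+(p-q)$, the pair $x_py_q$ is a non-edge exactly when $0\le p-q\le k-1$. Thus

$$L_i=B(r,r+1-i).$$

For $m>k$, two applications of Lemma 2 give

$$B(m,m+1-i)\simeq\Sigma B(m-i,m-k)\simeq\Sigma^2B(m',m'+1-i),\qquad m'=m-(k+1).$$

Starting from $m=r$ and doing this $l$ times, we obtain

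$$L_i\simeq\Sigma^{2l}B(t,t+1-i).$$

### Step 3. Putting the vertices back

**Case $t=0$.** The complex $B(0,1-i)$ has no vertices, so $L_i\simeq S^{2l-1}$ for every $i$. Start from the cone $X_k$ and restore the vertices $k,\dots,1$ in turn. Every map from $S^{2l-1}$ to a wedge of $2l$-spheres is null-homotopic. By $(*)$, each restored vertex therefore adds one wedge summand $S^{2l}$. Hence $X\simeq\bigvee^kS^{2l}$.

**Case $t>0$.** If $i>t$, then $B(t,t+1-i)$ is a nonempty simplex. If $i\le t$, then Lemma 2 gives $B(t,t+1-i)\simeq\Sigma B(t-i,t-k)$, the suspension of a simplex with $t-i$ vertices. So $L_i$ is contractible for $i\ne t$, and $L_t\simeq S^{2l}$. By $(*)$, the complex $X_t\simeq X_k$ is contractible, and

$$X\simeq X_{t-1}\simeq\Sigma L_t\simeq S^{2l+1}.$$

This proves Theorem 1. ∎

**Example.** For $n=14$ and $r=5$ we have $k=3$ and $l=t=1$. The three links are $B(5,5)$, $B(5,4)$ and $B(5,3)$. Up to homotopy, they are the double suspensions of $B(1,1)=S^0$, a point and a point. Hence $\mathrm{Cl}(C_{14}^5)\simeq S^3$.

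**Remark.** Replacing $(n,r)$ by $(n+2(k+1),\,r+k+1)$ preserves $k$ and $t$ and increases $l$ by one. So the double-suspension recursion of [1, Corollaries 6.4 and 6.6] also follows.

## Appendix. The universality theorem

This appendix is independent of Section 2. It reproves the other principal result of [1]. All complexes are finite, $\operatorname{bd}$ denotes barycentric subdivision, and $J^{(1)}$ is the 1-skeleton of $J$.

**Theorem 3** ([1, Theorems 4.1 and 4.2]). *Let $K$ be a simplicial complex and let $r\ge1$.*

*(a) There is a graph $G$ with $\mathrm{Cl}(G^r)\simeq K$.*

*(b) If $r\le2^{s-2}$, one can take $G=(\operatorname{bd}^sK)^{(1)}$.*

In [1], part (b) is proved for $r<2^{s-2}$, following a strategy of Dochtermann [8]. That proof covers $\mathrm{Cl}(G^r)$ by non-induced subcomplexes, and its main difficulty is to identify their intersections [1, Proposition 4.5 and Lemma 4.6]. We use smaller, induced subcomplexes, whose intersections are immediate. We also give a grid construction that proves (a) without subdivisions. In the proof of (b), the height functions adapt the labelling of [1], and the retractions adapt the dismantling idea of [8].

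### A covering criterion

Write $R(J)=\mathrm{Cl}((J^{(1)})^r)$. Simplicial maps $f,g\colon J\to J'$ are *contiguous* if $f(\sigma)\cup g(\sigma)$ is a face for every face $\sigma$. Such maps are homotopic. Write $f\sim g$ for the equivalence relation generated by contiguity. Call a nonempty complex *strongly contractible* if its identity is equivalent to a constant map (see [6]). Cones are examples.

If $f,g$ are contiguous, then so are the induced maps $R(J)\to R(J')$. Indeed, a walk $x_0,\dots,x_r$, with stationary steps allowed, gives a walk $f(x_0),g(x_1),\dots,g(x_r)$. Hence $R(J)$ is contractible whenever $J$ is strongly contractible.

**Lemma 4.** *For each vertex $v$ of $K$, let $h_v\colon V(J)\to\mathbb Z$ change by at most $1$ along each edge of $J$. For nonempty $\tau\subseteq V(K)$, let $W(\tau,c)$ be the subcomplex of $J$ induced on*

$$\{x: h_v(x)\ge c\text{ for all }v\in\tau\}.$$

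*Suppose that, for some integer $a\ge r$:*

1. *every vertex $x$ of $J$ has $h_v(x)\ge2a$ for some $v$;*
2. *$W(\tau,a)$ is empty for $\tau\notin K$, and is a strongly contractible simplicial retract of $W(\tau,1)$ for $\tau\in K$.*

*Then $R(J)\simeq K$.*

*Proof.* Let $U_\tau$ be the subcomplex of $R(J)$ induced on the vertices of $W(\tau,a)$. Then $U_\tau=\bigcap_{v\in\tau}U_{\{v\}}$. A face containing a vertex $x$ with $h_v(x)\ge2a$ lies in $U_{\{v\}}$, so the $U_{\{v\}}$ cover $R(J)$.

Let $\tau\in K$. A path in $J$ of length at most $r$ between vertices of $U_\tau$ stays within distance $r/2<a$ of its ends, so it lies in $W(\tau,1)$. The retraction moves it into $W(\tau,a)$ and fixes its ends. Hence $U_\tau=R(W(\tau,a))$, which is contractible.

The nerve theorem [7, Theorem 10.6] says that a complex covered by subcomplexes whose nonempty intersections are contractible is homotopy equivalent to the nerve of the cover. Here the nerve is $K$. ∎

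### Proof of Theorem 3(a)

Let the vertices of $J$ be the vectors $x\in\{0,\dots,2r\}^{V(K)}$ whose largest coordinate is $2r$ and whose support is a face of $K$. Let its faces be the sets of $\ell^\infty$-diameter at most $1$. Take $h_v(x)=x_v$ and $a=r$. Condition 1 holds, and $W(\tau,r)$ is nonempty exactly when $\tau\in K$.

Fix $\tau\in K$. Let $f_j$ replace $x_v$ by $\max(x_v,j)$ for all $v\in\tau$. Let $g_j$ replace $x_v$ by $\min(x_v,j)$ for all $v\notin\tau$. Then $f_r$ retracts $W(\tau,1)$ onto $W(\tau,r)$. The sequence

$$\mathrm{id}=f_r,\ f_{r+1},\ \dots,\ f_{2r},\ g_{2r-1}f_{2r},\ \dots,\ g_0f_{2r}$$

consists of simplicial self-maps of $W(\tau,r)$. Consecutive terms are contiguous, and the last is constant. So condition 2 holds, and $G=J^{(1)}$ works. ∎

### Proof of Theorem 3(b)

We use two standard facts about contiguity (see [6]), whose proofs we recall.

* **(F1)** If $f\le g$ are order-preserving maps of finite posets, then $f\sim g$ on order complexes. To see this, change $f$ into $g$ one element at a time, larger elements first. When the value at $z$ changes, the two images of a chain $c\ni z$ have union $f(c_{\le z})\cup g(c_{\ge z})$, which is a chain.
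* **(F2)** If $f\sim g$, then $\operatorname{bd}f\sim\operatorname{bd}g$. For contiguous $f,g$, apply (F1) to $f(\sigma)\subseteq f(\sigma)\cup g(\sigma)\supseteq g(\sigma)$.

Put $K_j=\operatorname{bd}^jK$. Define nonnegative heights on the vertices of $K_j$ by letting $h_v^0$ be the indicator function of $v$ and setting

$$h_v^{j+1}(\sigma)=\min_\sigma h_v^j+\max_\sigma h_v^j\qquad(\emptyset\ne\sigma\in K_j).$$

If $h_v^j$ is constant on $\sigma$, then $h_v^{j+1}$ is constant on its subfaces. If $h_v^j$ takes exactly the values $m,m+1$ on $\sigma$, then $\sigma$ has height $2m+1$ and its subfaces have heights between $2m$ and $2m+2$. By induction, all heights change by at most $1$ along edges.

Write $W_j(\tau,c)\subseteq K_j$ for the corresponding subcomplexes. Since $h_v^{j+1}(\sigma)\ge2c$ exactly when $\min_\sigma h_v^j\ge c$, we have

$$W_{j+1}(\tau,2c)=\operatorname{bd}W_j(\tau,c).\tag{1}$$

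We apply Lemma 4 with $J=K_s$ and $a=2^{s-2}$. The complex $W_1(\tau,1)$ is the order complex of the faces of $K$ containing $\tau$. It is a cone if $\tau\in K$ and is empty otherwise. The complexes $W_1(\{v\},1)$ cover $K_1$, so by (1) the complexes $W_s(\{v\},2^{s-1})$ cover $K_s$. This gives condition 1.

For $j\ge1$, positivity of $h_v^j$ passes from a face of $K_{j-1}$ to every larger face. Considering the top element of a chain $\sigma\in K_j$, we see that $\sigma$ is a vertex of $W_{j+1}(\tau,1)$ exactly when it contains a vertex of $W_j(\tau,1)$. Hence $\sigma\mapsto\sigma\cap V(W_j(\tau,1))$ defines an order-preserving retraction

$$W_{j+1}(\tau,1)\to\operatorname{bd}W_j(\tau,1)=W_{j+1}(\tau,2).$$

As a self-map it is equivalent to the identity, by (F1). Subdivide it $s-j-1$ times, for $j=s-1,\dots,1$. By (1) and (F2), we obtain retractions

$$W_s(\tau,1)\to W_s(\tau,2)\to W_s(\tau,4)\to\dots\to W_s(\tau,2^{s-1})=\operatorname{bd}^{s-1}W_1(\tau,1),$$

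each equivalent to the identity of its domain. If $\tau\notin K$, the last complex is empty, so all are. If $\tau\in K$, the last is strongly contractible by (F2), so all are. This gives condition 2. ∎

## References

Result numbers in [1] and [4] refer to the arXiv versions.

[1] M. Adamaszek, *Clique complexes and graph powers*, Israel J. Math. 196 (2013), 295–319. arXiv:1104.0433.

[2] M. Adamaszek, *Splittings of independence complexes and the powers of cycles*, J. Combin. Theory Ser. A 119 (2012), 1031–1047. arXiv:1106.6250.

[3] M. Adamaszek and H. Adams, *The Vietoris–Rips complexes of a circle*, Pacific J. Math. 290 (2017), 1–40. arXiv:1503.03669.

[4] M. Adamaszek, H. Adams, F. Frick, C. Peterson and C. Previte-Johnson, *Nerve complexes of circular arcs*, Discrete Comput. Geom. 56 (2016), 251–273. arXiv:1410.4336.

[5] J. A. Barmak, *Star clusters in independence complexes of graphs*, Adv. Math. 241 (2013), 33–57.

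[6] J. A. Barmak and E. G. Minian, *Strong homotopy types, nerves and collapses*, Discrete Comput. Geom. 47 (2012), 301–328. arXiv:0907.2954.

[7] A. Björner, *Topological methods*, in Handbook of Combinatorics, Elsevier, 1995, 1819–1872.

[8] A. Dochtermann, *The universality of Hom complexes of graphs*, Combinatorica 29 (2009), 433–448. arXiv:math/0702471.

[9] A. Engström, *Complexes of directed trees and independence complexes*, Discrete Math. 309 (2009), 3299–3309.

[10] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[11] D. N. Kozlov, *Complexes of directed trees*, J. Combin. Theory Ser. A 88 (1999), 112–122.
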